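# Random polytopes in arbitrary convex bodies: monotonicity of expected $f$-vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_n$ be the convex hull of $n$ independent uniform points in a convex body in $\mathbb R^d$. It is conjectured that every expected face number $\mathbb E f_k(P_n)$ increases with $n$. We prove this for every body, every $k$ and all $d+1\le n\le\exp(d^c)$, where $c>0$ is absolute. The same holds for every log-concave distribution. For facets and arbitrary $n$ we prove the dimension-free inequality $\mathbb E f_{d-1}(P_{n+1})\ge(1-C/n)\mathbb E f_{d-1}(P_n)$. Among log-concave distributions this is optimal up to the constant, and monotonicity can fail once $n$ is exponential in $d$. The conjecture for convex bodies and $n>\exp(d^c)$ is not settled here.

## 1 Introduction and main results

### 1.1 Introduction

Let $X_1,X_2,\ldots$ be independent uniform points in a convex body in $\mathbb R^d$, $d\ge2$. Write $P_n=[X_1,\ldots,X_n]$ for the convex hull of the first $n$ of them and $f_k(P_n)$ for its number of $k$-dimensional faces. A new point creates some faces and destroys others. Which effect is larger on average? Does the answer depend on the body?

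Vu [25] raised this question for vertices. Devillers, Glisse, Goaoc, Moroz and Reitzner [15] proved monotonicity in the plane, and for the facets of smooth bodies when $n$ is large. Aiger [2] recently settled dimension three. In higher dimensions, results for all $n$ were obtained in explicitly solvable models. Facets were treated by Beermann and Reitzner [7] and by Bonnet et al. [9]. Faces of all dimensions were treated by Kabluchko and Thäle [18] for Gaussian polytopes, and by Kabluchko, Thäle and Zaporozhets [19] for beta and beta' polytopes, which include the ball.

The proof in [19] uses that all hyperplane sections of a beta density agree up to scaling. For a general body the sections change shape, and their contribution cannot be computed. We estimate it instead, uniformly over all log-concave distributions. Our results are as follows.

- (a) The whole expected $f$-vector increases strictly for $n\le\exp(d^c)$. For large $d$ this covers every polynomial sample size.
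- (b) For all $n$, the expected facet number decreases at most like a fixed power of $n$, independent of the dimension.
- (c) For log-concave distributions such a decrease does occur, already for $n\le e^{Cd}$.
- (d) The expected internal angles of a volume-weighted log-concave simplex are close, on the exponential scale, to those of the regular simplex.

### 1.2 Main results on monotonicity

From now on $X_1,X_2,\ldots$ are i.i.d. with a log-concave density on $\mathbb R^d$, $d\ge2$. Uniform distributions on convex bodies are a special case. The letters $c,C$ denote positive absolute constants, which may change from line to line.

**Theorem 1.1 (Monotonicity of the expected $f$-vector).** *For all $k\in\{0,\ldots,d-1\}$ and $d+1\le n\le\exp(d^c)$,*
$$\mathbb E f_k(P_{n+1})\ge\Big(1+\frac{c(k+1)}{n\log n}\Big)\mathbb E f_k(P_n).$$

The next result has no restriction on the sample size.

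**Theorem 1.2 (Facets for arbitrary $n$).** *For all $n\ge d+1$,*
$$\mathbb E f_{d-1}(P_{n+1})\ge\Big(1-\frac Cn\Big)\mathbb E f_{d-1}(P_n).$$

**Theorem 1.3 (Failure of monotonicity).** *For every sufficiently large $d$ there are an even log-concave density on $\mathbb R^d$ and integers $d<n_1<n_2\le e^{Cd}$ such that*
$$\mathbb E f_{d-1}(P_{n_2})\le2^{-d}\,\mathbb E f_{d-1}(P_{n_1}).$$

**Remark 1.4.** Since $\sum_{n\le n_2}1/n\le Cd$, some step in this example has ratio at most $1-c/n$. Thus Theorem 1.2 is sharp up to the constant, and the range in Theorem 1.1 cannot exceed $e^{Cd}$. The example is not a uniform distribution, so it does not disprove the conjecture for convex bodies. It shows that a proof of that conjecture must use more than log-concavity.

### 1.3 Main result on angles

For $1\le k\le m$ put
$$\mathcal H=\Big\{a\in\mathbb R^m:\sum_i a_i=0\Big\},\qquad \mathcal C_k=\{a\in\mathcal H: a_i\ge0\text{ for }i>k\}.$$
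The solid angle $J_{m,k}$ of $\mathcal C_k$ in $\mathcal H$ is the internal angle of a regular simplex with $m$ vertices at a face with $k$ vertices.

Let $Y_1,\ldots,Y_m$ be generic points in $\mathbb R^{m-1}$ and put $D=(m-1)!\operatorname{Vol}_{m-1}[Y_1,\ldots,Y_m]$. Let $\pi$ be an affine map onto $\mathbb R^{m-2}$. Up to sign, there is one unit vector $\lambda\in\mathcal H$ with $\sum_i\lambda_i\pi Y_i=0$. Define
$$\beta_k=\tfrac12\big(\mathbf 1_{\{\lambda\in\mathcal C_k\}}+\mathbf 1_{\{-\lambda\in\mathcal C_k\}}\big).$$
The average of $\beta_k$ over all directions of projection is the internal angle of $[Y_1,\ldots,Y_m]$ at $[Y_1,\ldots,Y_k]$.

**Theorem 1.5 (Expected internal angles).** *Let $m\ge C$ and let $Y_1,\ldots,Y_m$ be i.i.d. with a log-concave density on $\mathbb R^{m-1}$. For every $\pi$ and $1\le k\le m$,*
$$\Big|\log\frac{\mathbb E[D\beta_k]}{J_{m,k}\,\mathbb ED}\Big|\le Cmk^{-c}.$$

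**Remark 1.6.** Donoho and Tanner [16] observed that high-dimensional face counts depend little on the distribution. For the weak neighborliness threshold and a class of matrices with independent entries, this was proved in [5]. Brazitikos and Pafis [10] estimated log-concave facet numbers up to factors $C^d$ at exponential sample sizes. Passing from asymptotic estimates to monotonicity, by comparison with a smaller sample, is an idea of [15]. Here it requires an error that saves a power of the dimension.

### 1.4 Organization of the paper

Section 2 collects the results that we quote. Section 3 contains estimates for determinants, weighted sums and the cones $\mathcal C_k$. The theorems are proved in Section 4.

## 2 Notation and facts from convex and stochastic geometry

### 2.1 General notation

We write $|\cdot|$ for the Euclidean norm, $\operatorname{Ent}$ for differential entropy and $\gamma$ for the standard Gaussian distribution. For a random variable or a function, $\|\cdot\|_p$ is the $L^p$-norm. A random vector is *isotropic* if it is centred with identity covariance. Log-concavity is preserved by affine images, independent sums and restriction of the density to a hyperplane.

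### 2.2 Log-concave distributions

**(F1)** Let $Y$ be log-concave, possibly supported on an affine subspace, with $\operatorname{Cov}Y\le\mathrm{Id}$. For locally Lipschitz $\varphi$,
$$\operatorname{Var}\varphi(Y)\le C\,\mathbb E|\nabla\varphi(Y)|^2,\qquad \mathbb E|\varphi(Y)-\mathbb E\varphi(Y)|\le C\,\mathbb E|\nabla\varphi(Y)|.$$
If $\varphi$ is $1$-Lipschitz, then $\mathbb P[|\varphi(Y)-\mathbb E\varphi(Y)|>t]\le2e^{-ct}$. These are equivalent forms of the recently proved Kannan–Lovász–Simonovits conjecture; see [8, Theorem 1.1] and the references there.

In the remaining facts, $Y,Y_1,Y_2,\ldots$ are i.i.d. and isotropic, with log-concave density $f$ on $\mathbb R^j$.

**(F2)** We have $f\le C^j$ everywhere, by the slicing theorem [20], and $f(x)\ge c^j$ for $|x|\le1/9$, by [22, Theorem 5.14]. Hence, for $0<\eta<1$ and $|h|\le\eta/9$,
$$f((1-\eta)y+h)\ge f(y)^{1-\eta}f(h/\eta)^\eta\ge e^{-C\eta j}f(y).\tag{2.1}$$

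**(F3)** By Ball and Nguyen [3] and (F1), passing from $Y$ to $(Y_1+Y_2)/\sqrt2$ multiplies the deficit $\operatorname{Ent}\gamma-\operatorname{Ent}Y$ by at most $1-c$. By (F2), the initial deficit is at most $Cj$.

**(F4)** The function $p\mapsto\log(p^j\int f^p)$ is concave on $(0,\infty)$; see [17].

**(F5)** For a unit vector $a$, the quadratic Wasserstein distance satisfies
$$W_2^2\Big(\sum_i a_iY_i,\gamma\Big)\le Cj\|a\|_\infty^2.$$
Indeed, by [14] and (F1), $Y$ has a Stein kernel $\tau$ with mean $\mathrm{Id}$ and $\mathbb E\|\tau-\mathrm{Id}\|_{HS}^2\le Cj$. The conditional expectation of $\sum a_i^2\tau(Y_i)$ given $\sum a_iY_i$ is a Stein kernel of this sum. Its squared $L^2$-distance from $\mathrm{Id}$ is at most $Cj\sum a_i^4$, and bounds $W_2^2$ by [21, Proposition 3.1].

### 2.3 Facets and the Blaschke–Petkantschin formula

Let $X_1,X_2,\ldots$ have distribution $\mu$ with density $f$ on $\mathbb R^m$. Let $V_\pm$ be the masses of the two half-spaces bounded by $\operatorname{aff}(X_1,\ldots,X_m)$, and put
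$$w_n=V_+^{n-m}+V_-^{n-m},\qquad I_n(\mu)=\mathbb Ew_n,\qquad U_n(\mu)=\binom nmI_n(\mu).$$
For $n>m$, $w_n$ is the conditional probability that $[X_1,\ldots,X_m]$ is a facet of $P_n$. So $U_n(\mu)=\mathbb Ef_{m-1}(P_n)$.

For the hyperplane $H=\{\langle x,u\rangle=t\}$, suppressing the unit vector $u$, write
$$A(t)=\int_Hf,\qquad v(t)=\int_t^\infty A,\qquad r(t)=\frac{A(t)}{v(t)},\qquad \rho(t)=\int_{H^m}D\prod_{i=1}^mf(x_i)\,dx_i.$$
The Blaschke–Petkantschin formula [24, Theorem 7.2.7] gives
$$I_n(\mu)=\int_{\mathbb S^{m-1}}\int_{\mathbb R}\rho(t)(1-v(t))^{n-m}\,dt\,du.\tag{2.2}$$
It also shows that, given their affine hull $H$, the points $X_1,\ldots,X_m$ have joint density proportional to $D\prod f(x_i)$ on $H^m$.

Finally, let $\beta\ge0$ be a bounded function of $X_1,\ldots,X_m$ with $\mathbb E\beta>0$. Then $b_n=\mathbb E[w_n\beta]$, $n\ge m$, is a moment sequence with $b_m=2b_{m+1}$. By the Cauchy–Schwarz inequality,
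$$b_{n+1}/b_n\text{ is non-decreasing in }n\text{ and at least }1/2.\tag{2.3}$$

## 3 Properties of log-concave samples

### 3.1 Random determinants

Let $\mathcal L_j$ be the class of log-concave vectors in $\mathbb R^j$, possibly supported on an affine hyperplane, with $\mathbb EYY^\top=\mathrm{Id}$. Their orthogonal projections onto $i$-dimensional subspaces belong to $\mathcal L_i$. If $Y$ is isotropic and log-concave in $\mathbb R^{j-1}$, then $(1,Y)\in\mathcal L_j$.

**Lemma 3.1.** *Let $Y_1,\ldots,Y_j\in\mathcal L_j$ be i.i.d. and put $\Delta=|\det(Y_1,\ldots,Y_j)|$.*

*(a) We have $\mathbb E\Delta^2=j!$, $\ \mathbb E\Delta\ge cj^{-C}\sqrt{j!}$, and $\|\Delta\|_p\le\sqrt{j!}\,e^{Cp\sqrt j}$ for $p\ge1$.*

*(b) For every unit vector $e$, $\ \mathbb E|\det(e,Y_2,\ldots,Y_j)|\le Cj^{-1/2}\,\mathbb E\Delta$.*

*(c) If $Y_1$ is isotropic and $1\le p\le c\sqrt j$, then $\mathbb E|Y_1|^{-p}\le2j^{-p/2}e^{Cp^2/\sqrt j}$.*

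*Proof.* (a) Write $\Delta$ as the product of the distances from each vector to the span of its predecessors. Conditionally on the predecessors, these are norms of vectors $Z\in\mathcal L_i$, for $i=j,\ldots,1$. We have $\mathbb E|Z|^2=i$. By (F1), $(\mathbb E|Z|^p)^{1/p}\le\sqrt i+Cp$ and $(\mathbb E|Z|)^2\ge\max(c,i-C)$. Multiply these estimates.

(b) Let $s_j$ be the supremum of $\mathbb E|\det(e,Y_2,\ldots,Y_j)|/\mathbb E\Delta$ over $e$ and $\mathcal L_j$. By (a), $s_1\le C$. Let $Q$ be the law of the sample weighted by $\Delta/\mathbb E\Delta$. Conditioning on $Y_j$ and projecting onto $Y_j^\perp$ gives
$$s_j\le s_{j-1}\sup\mathbb E_Q\sqrt{1-\langle Y_j,e\rangle^2/|Y_j|^2}.$$

The relative entropy of $Q$ with respect to the product law is at most $\log(\mathbb E\Delta^2/(\mathbb E\Delta)^2)\le C\log j$. By superadditivity, symmetry and Pinsker's inequality, the two laws of $Y_j$ are at total variation distance at most $Cj^{-1/3}$. The function
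$$\min(\langle Y_j,e\rangle^2,j^{1/6})\,\mathbf 1_{\{|Y_j|\le\sqrt j+j^{1/4}\}}$$
has mean at least $1-Cj^{-1/6}$ by (F1), and therefore also under $Q$. Hence
$$s_j\le s_{j-1}\Big(1-\frac1{2j}+Cj^{-7/6}\Big),$$
which yields $s_j\le Cj^{-1/2}$.

(c) By (F2), $\mathbb P[|Y_1|\le\varepsilon\sqrt j]\le(C\varepsilon)^j$, so $\mathbb E|Y_1|^{-2p}\le(C/j)^p$. For a large constant $K$, (F1) gives $\mathbb P[|Y_1|<\sqrt j-Kp]\le Ce^{-cKp}$. By Cauchy–Schwarz, this event contributes at most $j^{-p/2}$ to the expectation. Its complement contributes at most $(\sqrt j-Kp)^{-p}$. ∎

### 3.2 Weighted sums

**Lemma 3.2 (Density at the origin).** *Let $Y_1,Y_2,\ldots$ be i.i.d., isotropic and log-concave in $\mathbb R^j$. For a unit vector $a$ with $\alpha=\|a\|_\infty$, the density $f_a$ of $Z=\sum a_iY_i$ satisfies*
$$e^{-Cj\alpha^c}\le(2\pi)^{j/2}f_a(0)\le(2\pi)^{j/2}\sup f_a\le e^{Cj\alpha^c}.$$

*Proof.* By (F2) we may assume that $\alpha$ is small.

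*Upper bound.* Let $\phi$ be the characteristic function of $Y_1$. For $P\ge16$, choose a power of two $N\in(\sqrt P/2,\sqrt P]$, and put $q=P/N$ and $p=q/(q-1)$. Let $g$ be the density of $(Y_1+\cdots+Y_N)/\sqrt N$. The tangent line at $1$ in (F4) gives
$$q\log\|g\|_p\le-\operatorname{Ent}g+j(p-1)/2.$$
Jensen's inequality gives $q\log\|\gamma\|_p\ge-\operatorname{Ent}\gamma$. By (F3), it follows that $\|g\|_p^q\le\|\gamma\|_p^qe^{CjP^{-c}}$.

Gaussians maximize $\|\hat g\|_q/\|g\|_p$, by Beckner [6]. After rescaling, this yields
$$\int|\phi|^P\le(2\pi/P)^{j/2}e^{CjP^{-c}}.$$
Now apply Hölder's inequality with exponents $a_i^{-2}$ to $\sup f_a\le(2\pi)^{-j}\int\prod_i|\phi(a_i\xi)|\,d\xi$.

*Lower bound.* Put $\theta=\alpha^{2/3}$, $\delta=\alpha^{1/9}$ and $\kappa=1-\delta^2$. Grouping the summands, write $Z=\sum_l\sigma_lZ_l$ with independent isotropic $Z_l$ and $\theta\le\sigma_l^2\le3\theta$. By (F5) there are maps $T_l$ transporting $\gamma$ to the law of $Z_l$ such that
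$$\int|T_l(x)-x|^2\,d\gamma\le Cj\alpha^2/\theta.$$

Let $(G_l)$ be centred and jointly Gaussian with covariance $\Gamma\otimes\mathrm{Id}$, where
$$\Gamma=\mathrm{Id}+\kappa\operatorname{diag}(\sigma_l^2)-\kappa\sigma\sigma^\top.$$
This matrix is positive definite with unit diagonal. It satisfies $\sigma^\top\Gamma\sigma\le\delta^2+3\theta$ and
$$\det\Gamma\ge(1-\kappa)\prod_l(1+\kappa\sigma_l^2)\ge\delta^2e^{\kappa-2\theta}.$$
The vector $Z^*=\sum\sigma_lT_l(G_l)$ is centred, and the triangle inequality gives $(\mathbb E|Z^*|^2)^{1/2}\le\sqrt j(\delta+C\delta^3)$. So $\operatorname{Ent}Z^*\le\frac j2\log(2\pi e\delta^2)+Cj\delta^2$.

Applying a map does not increase relative entropy. Hence the relative entropy of $Z^*$ with respect to $Z$ is at most $-\frac j2\log\det\Gamma$. By concavity of $\log f_a$,
$$\log f_a(0)\ge\mathbb E\log f_a(Z^*)\ge-\operatorname{Ent}Z^*+\frac j2\log\det\Gamma\ge-\frac j2\log(2\pi)-Cj\delta^2.\qquad∎$$

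### 3.3 Large coordinates in the cone $\mathcal C_k$

Let $\mathcal B$ and $\mathcal S$ be the unit ball and sphere of $\mathcal H$. The set $\mathcal C_k\cap\mathcal B$ contains the simplex spanned by $0$ and the vectors $(e_i-e_1)/\sqrt2$. Comparing volumes gives
$$J_{m,k}\ge(c/m)^{m/2}.\tag{3.1}$$

Let $a^*$ be obtained from $a$ by setting to zero its $s=\lceil\sqrt k\rceil$ coordinates of largest modulus. Then $\|a^*\|_\infty\le k^{-1/4}|a|$. For a fixed absolute constant $K\ge1$, put $N(a)=\max(|a^*|,|a|/K)$.

**Lemma 3.3.** *If $m\ge C$ and $a$ is uniform on $\mathcal C_k\cap\mathcal S$, then*
$$\mathbb EN(a)^{-(m-1)}\le e^{Cmk^{-1/4}},\qquad \mathbb P[\|a\|_\infty\le Ck^{-1/4}]\ge e^{-Cmk^{-1/4}}.$$

*Proof.* We may assume that $k$ is large. For a set $I$ of $s$ indices, define a linear map on $\mathcal H$ as follows. Divide the coordinates in $I$ by $k$, then restore the zero sum by adding a common number to the coordinates in $\{1,\ldots,k\}\setminus I$. This map preserves $\mathcal C_k$ and has determinant $k^{-s}$.

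Let $\Phi(a)$ be its value at $a$ when $I$ indexes the $s$ coordinates of largest modulus. Then
$$|\Phi(a)-a^*|\le3k^{-1/4}|a|,\qquad \operatorname{Vol}E\le m^{2s}\operatorname{Vol}\Phi(E)\quad\text{for Borel }E\subset\mathcal C_k.$$

Take $E=\{a\in\mathcal C_k:N(a)\le1\}$. Its image lies in $(1+3Kk^{-1/4})(\mathcal C_k\cap\mathcal B)$. Polar integration gives the first claim, since $s\log m\le Cmk^{-1/4}$.

Next take $E=\mathcal C_k\cap\mathcal B$. Removing $\mathcal B/2$ from $\Phi(E)$ leaves volume at least $(m^{-2s}-2^{1-m})\operatorname{Vol}E$. The remaining vectors satisfy $1/2\le|a|\le1+3k^{-1/4}$ and $\|a\|_\infty\le4k^{-1/4}$. Polar integration gives the second claim. ∎

## 4 Proofs

### 4.1 Expected internal angles

*Proof of Theorem 1.5.* By affine invariance, assume that $Y_i=(Y_i',z_i)\in\mathbb R^{m-2}\times\mathbb R$ is isotropic and that $\pi Y_i=Y_i'$. Let $f$ and $f'$ be the densities of $Y_i$ and $Y_i'$. Put $p=m^{1/4}$ and $\mathcal E=mk^{-c}$, with $c\le1/5$ sufficiently small. Then $m^{3/4}\log m\le C\mathcal E$. By Stirling's formula, the area of $\mathcal S$ is
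$$|\mathcal S|=m^{O(1)}(2\pi)^{m/2}/\sqrt{m!}.\tag{4.1}$$

*Distribution of the affine dependence.* Let $M$ be the absolute determinant of $(1,Y_2'),\ldots,(1,Y_m')$. Parametrize $Y_1'=-\sum_{i\ge2}a_iY_i'/a_1$ by $\pm a\in\mathcal S$. Passing to barycentric coordinates and then projecting centrally onto $\mathcal S$ gives
$$dY_1'=m^{-1/2}M|a_1|^{-(m-1)}\,da.$$
Thus, for a non-negative symmetric function $\Psi$ of the sample,
$$\mathbb E[\Psi\beta_k]=\frac12\int_{\mathcal C_k\cap\mathcal S}g_\Psi(a)\,da,\qquad g_\Psi(a)=\frac{\mathbb E\big[M\int\Psi f(Y_1',z_1)\,dz_1\big]}{\sqrt m\,|a_1|^{m-1}},\tag{4.2}$$
where the expectation is over $Y_2,\ldots,Y_m$. We may solve for any point in place of the first. So, when estimating $g_\Psi(a)$, we assume that $|a_1|=\|a\|_\infty\ge m^{-1/2}$.

*Upper bound.* For $F=F(Y_2,\ldots,Y_m)\ge0$, put $\langle F\rangle'=|a_1|^{-(m-2)}\mathbb E[Ff'(Y_1')]$. By (F2), $\langle F\rangle'\le m^{Cm}\mathbb EF$.

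The number $\langle1\rangle'$ is the density of $\sum a_iY_i'$ at $0$. It is at most $C^m$, and at most the supremum of the density of $\sum a_i^*Y_i'$. Use the first bound if $|a^*|<1/K$, and Lemma 3.2 otherwise. For a sufficiently large constant $K$ this gives
$$\langle1\rangle'\le(2\pi)^{-m/2}N(a)^{-(m-1)}e^{C\mathcal E}.$$
By Hölder's inequality and Lemma 3.1(a),
$$g_1(a)\le\langle M\rangle'\le(\langle1\rangle')^{1-1/p}m^{Cm/p}\|M\|_p\le\sqrt{m!}\,(2\pi)^{-m/2}N(a)^{-(m-1)}e^{C\mathcal E}.$$
Together with (4.1) and Lemma 3.3, this yields $\mathbb E\beta_k\le J_{m,k}e^{C\mathcal E}$. Using (3.1) and Lemma 3.1(a) again,
$$\mathbb E[D\beta_k]\le\|D\|_p(\mathbb E\beta_k)^{1-1/p}\le J_{m,k}e^{C\mathcal E}\,\mathbb ED.$$

*Lower bound.* Let $e$ be the last coordinate vector of $\mathbb R^{m-1}$, and put
$$\langle F\rangle_x=|a_1|^{-(m-1)}\,\mathbb E\Big[Ff\Big(\frac{xe-\sum_{i\ge2}a_iY_i}{a_1}\Big)\Big].$$
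In (4.2) we have $D=M|x|/|a_1|$ with $x=\sum a_iz_i$. Consequently,
$$g_D(a)\ge m^{-1/2}\int_{|x|\le m^{-4}}|x|\,\langle M^2\rangle_x\,dx.\tag{4.3}$$

Write $M$ as the product of the distances from $Y_i'$ to $\operatorname{aff}(Y_2',\ldots,Y_{i-1}')$, for $3\le i\le m$. Let $R$ be this product without its last $\ell=\lceil m^{3/4}\rceil$ factors. We remove the last factors by a small perturbation.

Let $\eta=m^{-2}$ and $|h_i|\le m^{-4}$ for $i\ge2$. Put $h_1=(xe-\sum_{i\ge2}a_ih_i)/a_1$, so that $|h_1|\le\eta/9$. In the integral defining $\langle M^2\rangle_x$, substitute $y_i\mapsto(1-\eta)y_i+h_i$ and apply (2.1) to all $m$ density factors. These factors and the Jacobian cost only a constant, so
$$\langle M^2\rangle_x\ge c\,\big\langle M\big(((1-\eta)Y_i+h_i)_{i\ge2}\big)^2\big\rangle_0.$$
Take $h_i=0$ for $2\le i\le m-\ell$. Let the last $\ell$ vectors $h_i$ be independent and uniform on the sphere of radius $m^{-4}$ in $e^\perp$. Each of the last $\ell$ squared distances then has conditional mean at least $m^{-9}$. Averaging gives
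$$\langle M^2\rangle_x\ge cm^{-9\ell}\langle R^2\rangle_0.\tag{4.4}$$

The factor of $R$ with index $i$ is at least the distance from $Y_i'$ to the linear span of its predecessors. Conditionally, this is the norm of an isotropic log-concave vector of dimension $m-i\ge\ell$. Lemma 3.1(c) gives $\|1/R\|_p\le e^{C\mathcal E}/\sqrt{m!}$. By (F2), $\langle1\rangle_0\ge c^m$ and $\langle F\rangle_0\le m^{Cm}\mathbb EF$. Hölder's inequality therefore yields
$$\langle R^2\rangle_0\ge\langle1\rangle_0^{1+2/p}\langle R^{-p}\rangle_0^{-2/p}\ge m!\,e^{-C\mathcal E}\langle1\rangle_0.$$

If $\|a\|_\infty\le Ck^{-1/4}$, then (4.3), (4.4) and Lemma 3.2 give $g_D(a)\ge m!(2\pi)^{-m/2}e^{-C\mathcal E}$. Integrate over these $a$, using Lemma 3.3 and (4.1). We obtain $\mathbb E[D\beta_k]\ge J_{m,k}\sqrt{m!}\,e^{-C\mathcal E}$. Since $\mathbb ED\le\sqrt{m!}$, the proof is complete. ∎

### 4.2 Faces lost under projection

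Fix $n$. Let $q_k(\mu)$ be the probability that $X_1,\ldots,X_k$ span a face of $P_n$. By this we mean that some affine function vanishes at these points and is negative at all the others.

The next lemma is a fixed-projection form of the Perles–Shephard description of angle deficiencies [23]. Iterating it gives a sum with the structure of [19, Theorem 1.2].

**Lemma 4.1.** *Let $\mu$ have a density on $\mathbb R^m$, let $n>m\ge3$, and let $\pi$ be a linear map onto $\mathbb R^{m-2}$. Define $\beta_k$ from the affine dependence of $\pi X_1,\ldots,\pi X_m$. Then, for $1\le k\le m$,*
$$T_k(\mu,\pi):=q_k(\mu)-q_k(\pi\mu)=\binom{n-k}{m-k}\mathbb E[w_n\beta_k].$$

*Proof.* For $k=m$ this is clear, so let $k<m$. Almost surely $P_n$ is simplicial, and the dependence of any $m$ projected points is unique up to scaling and has no zero entry.

Suppose that $F=[X_1,\ldots,X_k]$ is a face. Let $\mathcal T$ be its tangent cone and put $L=\ker\pi$. By separation and genericity, $\pi F$ is a face of $\pi P_n$ exactly when $\mathcal T\cap L=\{0\}$.

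The facets of $\mathcal T$ correspond to the facets $G\supset F$ of $P_n$. They are the cones
$$\Big\{\sum_{X_i\in G}a_iX_i:\ \sum a_i=0,\ a_i\ge0\text{ for }X_i\notin F\Big\}.$$
Such a cone contains $2\beta_k$ rays of $L$, where $\beta_k$ is computed from the vertices of $G$. No ray of $L$ lies in two of these cones, since the corresponding dependence would have a zero entry.

Hence, if $\mathcal T\cap L\ne\{0\}$, it is a proper two-dimensional cone in $L$. Each of its two boundary rays belongs to exactly one $G$. So the sum of $\beta_k$ over the facets $G\supset F$ is the indicator that $F$ is lost under $\pi$. Take expectations. ∎

Now let $\mu$ be log-concave and $m\ge C$. Condition on $\operatorname{aff}(X_1,\ldots,X_m)$, which determines $w_n$. By Section 2.3, Theorem 1.5 applies to the conditional law. Therefore
$$\mathbb E[w_n\beta_k]=J_{m,k}\,I_n(\mu)\,e^{O(mk^{-c})}.\tag{4.5}$$

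### 4.3 Comparison of facet probabilities

**Lemma 4.2.** *Let $\mu$ be log-concave on $\mathbb R^m$, where $m\ge C$, and let $m<n\le\exp(m^{1/4})$. Then $|\log I_n(\mu)-\log I_n(\gamma)|\le Cm^{1-c}$.*

*Proof.* We may assume that $\mu$ is isotropic. We first show that
$$T_{k_0}(\mu,\pi)\ge n^{-C}\quad\text{for some }k_0\text{ and }\pi.\tag{4.6}$$
If $q_m(\mu)>1/2$, take $k_0=m$. Otherwise let $k_0$ be the first index with $q:=q_{k_0}(\mu)\le1/2$. Every face other than a facet extends to a face with one more vertex, so $q_{k-1}\le nq_k$. Also $q_1\ge1/n$. Thus $q\ge1/(2n)$.

*Smoothing.* Regard the sample as an isotropic log-concave matrix $X\in\mathbb R^N$, $N=mn$, with columns $X_i$. Let $E$ be the set of matrices whose first $k_0$ columns span a face. Let $E_j\subset E$ be the set for which this remains true after deleting row $j$. These sets are invariant under positive dilations.

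For every dilation-invariant Borel set $B$, inequality (2.1) with $\eta=1/N$ gives
$$c\,\mathbb P[X\in B]\le\mathbb P[X+h\in B]\le C\,\mathbb P[X\in B],\qquad |h|\le1/(9N).\tag{4.7}$$
Let $Z$ be independent of $X$, with independent entries of density $\cos^2(\pi z/2)$ on $[-1,1]$. Put $\tilde X=X+Z/(9N^{3/2})$ and $\varphi(X)=\mathbb P[\tilde X\in E\mid X]$. Differentiation gives
$$\partial_i\varphi=9\pi N^{3/2}\,\mathbb E[\mathbf 1_E(\tilde X)\tan(\pi Z_i/2)\mid X].$$
The variables $\tan(\pi Z_i/2)$ are centred and orthonormal. Bessel's inequality yields $|\nabla\varphi|^2\le CN^3\varphi(1-\varphi)$. By (4.7) and (F1),
$$cq(1-q)\le\operatorname{Var}\mathbf 1_E(\tilde X)=\mathbb E[\varphi(1-\varphi)]+\operatorname{Var}\varphi\le CN^3\,\mathbb E[\varphi(1-\varphi)].$$

Given $X$, the rows of $\tilde X$ are independent, and $E_j$ does not depend on row $j$. By the Efron–Stein inequality and (4.7),
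$$\mathbb E[\varphi(1-\varphi)]\le\sum_j\mathbb P[\tilde X\in E\setminus E_j]\le C\sum_j\mathbb P[X\in E\setminus E_j].$$
So some term of the last sum is at least $n^{-C}$. Let $\pi$ delete this row and one more. This proves (4.6).

*Comparison.* Put $k=\max(k_0,\lceil\sqrt m\rceil)$. Since $\beta_k\ge\beta_{k_0}$, Lemma 4.1 gives $T_k(\mu,\pi)\ge n^{-C-\sqrt m}$. Any other log-concave $\mu'$ satisfies $T_k(\mu',\pi)\le1$. Dividing and using (4.5), we obtain
$$\frac{I_n(\mu')}{I_n(\mu)}\le n^{C+\sqrt m}e^{Cmk^{-c}}\le e^{Cm^{1-c}}.$$
Apply this to the pairs $(\mu,\gamma)$ and $(\gamma,\mu)$. ∎

### 4.4 Increments of the facet number

In this subsection, let $f=e^{-W}$ on $\mathbb R^m$, where $W$ is smooth and $\nabla^2W$ lies between two positive multiples of the identity. Every log-concave distribution is a total variation limit of such distributions. For fixed $n$, expected face numbers are continuous under this limit.

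Put $V=-\log A$ and $\kappa=r'/r=r-V'$. Let $\mathbb E_n$ denote expectation under the probability measure on $(u,t)$ proportional to the integrand in (2.2). Then $I_{n+1}/I_n=1-\mathbb E_nv$. The function $\rho(1-v)^{n-m+1}/r$ vanishes at $t=\pm\infty$. Integrating its derivative gives
$$(n+1-m)\Big(\frac{U_{n+1}}{U_n}-1\Big)=m-(n+1)\mathbb E_nv=\mathbb E_n\Big[(1-v)\Big(m+\frac{(\log\rho)'-\kappa}{r}\Big)\Big].\tag{4.8}$$

**Lemma 4.3 (Gaussian increments).** *If $m\ge C$ and $n\ge3m/2$, then $U_{n+1}(\gamma)/U_n(\gamma)\ge1+cm/(n\log n)$.*

*Proof.* Here $V'=t$ and $(\log\rho)'=-mt$. The right-hand side of (4.8) equals $(m-1)\mathbb E_n[(1-v)(1-t/r)]$. The Mills ratio bound $1/r\le(t^2+2)/(t^3+3t)$, $t>0$, gives $1-t/r\ge1/(3+t_+^2)$ for all $t$.

In particular $\mathbb E_nv\le2/3$, so $v\le0.9$ with probability at least $1/4$. The density of $t$ is proportional to $e^{-mt^2/2}(1-v)^{n-m}$. Its second factor lies in $[1/2,1]$ for $t\ge\sqrt{2\log n}$. Hence $t>\sqrt{2\log n}+1$ with probability at most $2e^{-m/2}$. The claim follows. ∎

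*Proof of Theorem 1.2.* Take $m=d$. If $n+1\le2d$, then $U_{n+1}\ge U_n$ by (2.3). Otherwise it suffices to bound the integrand in (4.8) below by $-C$. We use the transport proof of Prékopa's inequality, with a remainder of the kind studied by Cordero-Erausquin [13].

Fix $u$ and $t$, write $W=W(t,y)$ with $y\in u^\perp$, and let $\nu_t$ be the normalized section. For $h>0$ put
$$s=\frac{V(t+h)-V(t)}h,\qquad b=h\big(V'(t+h)-s\big)\ge0.$$
Choose the largest $h\le1/(4r)$ for which $b\le c_0$, where $c_0<1$ is a small constant.

*The marginal.* The tangent of $V$ at $t+h$ gives $V(t+x)-V(t)\ge xV'(t+h)-b$. Integrating over $x>0$ shows that $V'(t+h)\le re^b$. Thus
$$s\le re^b-\frac bh\le r-\frac b{2h}.\tag{4.9}$$
Convexity also gives $-V'(t)\le A/(1-v)$, that is, $\kappa\le r/(1-v)$. If $h<1/(4r)$, then $b=c_0$, and (4.9) gives $c_0/(2h)\le r-V'(t)=\kappa$. In all cases,
$$\frac{(1-v)\kappa}r\le1,\qquad\frac{1-v}{hr}\le C.\tag{4.10}$$

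*Distance between the sections.* Choose affine coordinates on $u^\perp$ in which $\nu_{t+h}$ is isotropic. Let $T=\mathrm{id}+\xi$ be the Brenier map from $\nu_t$ to $\nu_{t+h}$, and let $S=\mathrm{id}+\zeta$ be its inverse. Both are smooth and Lipschitz by Caffarelli's theorems [11, 12]. Convexity of $W$ and the Jacobian equation give
$$h\,\partial_tW+\langle\xi,\nabla_yW\rangle\le W(t+h,Ty)-W(t,y)=hs+\log\det\nabla T.\tag{4.11}$$
Integrate the corresponding inequality for $S$ against $\nu_{t+h}$. This yields
$$\int B\,d\nu_{t+h}\le b,\qquad B=\operatorname{tr}\nabla\zeta-\log\det(\mathrm{Id}+\nabla\zeta).$$

The eigenvalue inequality $x-\log(1+x)\ge c\min(x^2,|x|)$ gives $\|\nabla\zeta\|_{HS}\le C(\sqrt B+B)$. Apply the $L^1$-inequality in (F1) to $\langle\zeta,G\rangle$, and average over a standard Gaussian vector $G$. Since $\xi=-\zeta\circ T$, we obtain
$$\int\Big|\xi-\int\xi\,d\nu_t\Big|\,d\nu_t\le C\sqrt b.\tag{4.12}$$
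All one-dimensional marginals of $\nu_{t+h}$ have first absolute moment at least $c$. For small $c_0$, (4.12) therefore implies $\operatorname{Cov}\nu_t\ge c\,\mathrm{Id}$.

*The simplex volume.* For i.i.d. $Y_i$ with law $\nu_t$, put $g(y)=\mathbb ED(y,Y_2,\ldots,Y_m)/\mathbb ED$. Then $\int g\,d\nu_t=1$, and translation invariance of $D$ gives $\int\nabla g\,d\nu_t=0$. Lemma 3.1(b) and the covariance bound give $|\nabla g|\le C/\sqrt m$.

Multiply (4.11) by $g$, use $\log\det\nabla T\le\operatorname{div}\xi$, and integrate by parts. By (4.12) and (4.9),
$$(\log\rho)'=-m\int g\,\partial_tW\,d\nu_t\ge-ms+\frac mh\int\langle\nabla g,\xi\rangle\,d\nu_t\ge-mr+\frac{mb/2-C\sqrt{mb}}h\ge-mr-\frac Ch.$$
Together with (4.10), this bounds the integrand in (4.8) below by $-C$. ∎

### 4.5 Proof of the monotonicity

*Proof of Theorem 1.1.* By decreasing $c$ we may assume that $d$ is large, since the range of $n$ is otherwise empty. We consider faces with $k$ vertices, $1\le k\le d$.

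*Faces with $k<\sqrt d$.* We use the neighborliness theorem of Adamczak, Litvak, Pajor and Tomczak-Jaegermann [1, Theorem 4.4]. It implies that, for some $c_2>0$ and $n+1\le\exp(d^{c_2})$, all sets of at most $\sqrt d$ sample points span faces of $P_{n+1}$ with probability at least $1-\exp(-d^{c_2})$. Since $f_{k-1}(P_n)\le\binom nk$,
$$\frac{\mathbb Ef_{k-1}(P_{n+1})}{\mathbb Ef_{k-1}(P_n)}\ge\frac{n+1}{n+1-k}\big(1-e^{-d^{c_2}}\big)\ge1+\frac k{2n}$$
whenever $\log n\le d^{c_2/2}$.

*Faces with $k\ge\sqrt d$.* Apply Lemma 4.1 repeatedly, deleting two coordinates at a time. This gives
$$\mathbb Ef_{k-1}(P_n)=\sum_{\substack{k\le m\le d\\ m\equiv d\ (\mathrm{mod}\ 2)}}\binom mk\binom nm b_{m,n},\tag{4.13}$$
where $b_{m,n}=\mathbb E[w_n\beta_k]$ is computed for the marginal on the first $m$ coordinates. We show that every summand grows by a factor of at least $1+cm/(n\log n)$.

If $n\le1.8m$, then by (2.3) the factor is at least $(n+1)/(2(n+1-m))\ge1.1$.

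Let $n>1.8m$. Since $k\ge\sqrt m$, (4.5) and Lemma 4.2 give a constant $c_1\in(0,1)$ such that
$$\log b_{m,l}=\log J_{m,k}+\log I_l(\gamma)+O(m^{1-c_1}),\qquad m<l\le\exp(m^{1/4}).$$
Assume $\log n\le d^{c_1/8}$, so that $\log n\le m^{c_1/4}$. Put $h=\lceil nm^{-c_1/2}\rceil$ and $n'=n-h\ge3m/2$. Using (2.3), first for $b_{m,l}$ and then for $I_l(\gamma)$,
$$\log\frac{b_{m,n+1}}{b_{m,n}}\ge\frac1h\log\frac{b_{m,n}}{b_{m,n'}}\ge\log\frac{I_{n'+1}(\gamma)}{I_{n'}(\gamma)}-\frac{Cm^{1-c_1}}h.$$
Moreover,
$$\log\frac{n+1}{n+1-m}\ge\log\frac{n'+1}{n'+1-m}-\frac{Cmh}{n^2}.$$
Add these inequalities and apply Lemma 4.3 at $n'$. The logarithmic increment of the summand is at least
$$\frac mn\Big(\frac c{\log n}-Cm^{-c_1/2}\Big)\ge\frac{cm}{2n\log n}.$$
As $m\ge k$ in (4.13), the theorem follows. ∎

### 4.6 A log-concave counterexample

The density below is close to Gaussian at moderate distances. Far from the origin, it is proportional to a product of Laplace densities, which produces far fewer facets.

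*Proof of Theorem 1.3.* Fix a large $R$ and let $d\ge d_0(R)$. Constants in this proof do not depend on $R$. Let $\chi(s)=s^2/2$ for $|s|\le R$ and $\chi(s)=R|s|-R^2/2$ otherwise. Define $f=e^{-W}/Z$ by
$$W(x)=\max\Big\{\sum_i\chi(x_i),\ 2R\|x\|_1-2R^2d\Big\}.$$
The first expression attains the maximum when $\|x\|_1\le Rd$, and the second when $\|x\|_1\ge2Rd$. Also $c^d\le Z\le C^d$.

*Many facets.* Put $\tau=R\sqrt d/4$ and $n_1=\lceil e^{\tau^2/4}\rceil$. The directions with $\|u\|_\infty\le2/\sqrt d$ form a fraction at least $c^d$ of the sphere. For such $u$ and $0\le t\le\tau$,
$$c^de^{-t^2/2}\le v(t)\le C^de^{-t^2/2},\qquad \sup_{\langle x,u\rangle=t}f(x)\le C^de^{-t^2/2}.\tag{4.14}$$
For the upper bounds, take $\theta=tu_i$, so that $|\theta|\le R/2$, and use
$$\int e^{\theta s-\chi(s)}ds\le Ce^{\theta^2/2},\qquad \chi(s)\ge\theta s-\theta^2/2.$$
For the lower bound, integrate $f\ge c^de^{-|x|^2/2}$ over the cylinder of radius $\sqrt d$ with axis $[t,t+1/\tau]u$.

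For large $R$, the interval where $d/n_1\le v(t)\le2d/n_1$ lies in $(0,\tau)$. On it, convexity of $-\log v$ and $v(0)=1/2$ give $r\ge\tau/5$. By (4.14), the normalized section has density at most $C^d$. By (F2) its covariance determinant is at least $c^d$, so Lemma 3.1(a) gives $\rho\ge c^d\sqrt{d!}\,A^d$. Substituting $dt=dv/A$ in (2.2), we obtain
$$\mathbb Ef_{d-1}(P_{n_1})\ge(cR\sqrt d)^d.\tag{4.15}$$

*Few facets.* Put $\varepsilon=R^{-3}$, $n=\lceil e^{d/\varepsilon}\rceil$ and $n_2=n+1$. We use an argument of Bárány and Larman [4]. Let
$$\omega(x)=\int\min\{f(x+y),f(x-y)\}\,dy.$$
With probability $\omega(x)$, a sample point comes from a distribution symmetric about $x$. Wendel's theorem [24, Theorem 8.2.1] gives
$$\mathbb P[x\notin P_n]\le\mathbb P[\operatorname{Bin}(n,\omega(x)/2)\le d]\le2^de^{-n\omega(x)/4}.$$
Hence $\mathbb Ef_0(P_{n_2})\le2^{d+1}n\int fe^{-n\omega/4}$.

If $\|x\|_1\le6Rd$, integration over $y\in[-1,1]^d$ gives $\omega(x)\ge e^{-15R^2d}$. This region contributes at most $1$.

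If $\|x\|_1>6Rd$, consider the box $|y_i|\le|x_i|/2+1/R$. On its part where $|\sum\operatorname{sign}(x_i)y_i|\le d/R$, we have $W(x\pm y)\le W(x)+6d$. By symmetry and unimodality, this part has relative volume at least $1/(1+R\|x\|_1)$. With $z=Rx$, it follows that
$$\omega(x)\ge c^dR^{-d}f(x)\,\frac{\prod_i(1+|z_i|)}{1+\|z\|_1}.$$
Now use $e^{-s}\le s^{\varepsilon-1}$, $f(x)\le C^de^{2R^2d-2\|z\|_1}$ and $1+\|z\|_1\le\varepsilon^{-1}e^{\varepsilon\|z\|_1}$. This gives
$$\mathbb Ef_0(P_{n_2})\le1+C^d\varepsilon^{-1}\Big(\int_{\mathbb R}e^{-\varepsilon|z|}(1+|z|)^{\varepsilon-1}dz\Big)^d\le(C\log R)^d.$$

Finally, Lemma 4.1, (4.5) and (3.1), with $k=1$ and $m=d$, show that $\mathbb Ef_{d-1}\le(Cd)^{d/2}\,\mathbb Ef_0$. Thus
$$\mathbb Ef_{d-1}(P_{n_2})\le(C\sqrt d\log R)^d.$$
Compare this with (4.15), and take $R$ to be a sufficiently large absolute constant. ∎
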